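\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\begin{document}

\title[Weak Garside Groups, Buildings and String Rewriting]{Weak Garside Groups, Affine Buildings and Complete Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weak Garside group in the sense of Bessis has a finite complete rewriting system. In particular, so does every group commensurable with an Artin group of finite type. We then show that every cocompact lattice in $\PGL_d(K)$ has such a system, where $K$ is a non-archimedean local field and $d$ is odd.
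\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the passage from a normal form on a space to a rewriting system for a group which acts on that space with several orbits.

A finite complete rewriting system solves the word problem of a group. By a theorem of K.~Brown (\cite{Brown}), it also collapses the bar complex to a complex with finitely many cells in each degree. A.~He\ss{} and V.~Ozornova asked in \cite{HO} when a normal form defined by local conditions yields such a system. They found that noetherianity can fail, and they proved it for the greedy normal forms of Garside theory, extending work of S.~Hermiller and J.~Meier (\cite{HM}). A general criterion of this kind was then given by P.~Dehornoy and Y.~Guiraud (\cite{DG}).

Many groups come with a greedy normal form only on a groupoid with several objects. This happens whenever one passes from a Garside group to a subgroup of finite index, and it happens for lattices in affine buildings. Automatic structures descend from such a groupoid to its vertex group, but for rewriting systems no general descent is known. J.~Groves and G.~Smith showed that a finite complete rewriting system can be extended from a subgroup of finite index to the whole group, and they asked about the converse (\cite{GS}). S.~Pride and J.~Wang obtained from a system for $G$ a system for the free product $H*F_{n-1}$, where $H$ has index $n$ in $G$ (\cite{PW}). Whether the free factor can be dropped is recorded as open by R.~Gray and M.~Linton (\cite{GL}).

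Our first result removes this obstacle in Garside theory. We use the definition of D.~Bessis (\cite{BessisCat}): a weak Garside group is a vertex group of the groupoid of a homogeneous Garside category, which we always take to be of finite type (see Theorem \ref{MainGarside}).

\begin{Main}
Every weak Garside group has a finite complete rewriting system in which all left sides have length two.
\end{Main}

The class of weak Garside groups is closed under passing to subgroups of finite index. Thus the question of Groves and Smith has a positive answer for all homogeneous Garside groups. The theorem covers all subgroups of finite index in Artin groups of finite type, in braid groups of well-generated complex reflection groups (\cite{BessisKpi}), and in fundamental groups of complements of complexified simplicial arrangements (\cite{Deligne}).

A non-trivial weak Garside group has infinite centre. Our second result concerns groups of a quite different nature (see Theorem \ref{MainBuilding} and Corollary \ref{Lattices}).

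\begin{Main}
Let $d\geq 3$ be odd. A group acting on a locally finite building of type $\widetilde A_{d-1}$, freely and with finitely many orbits on the vertices, has a finite complete rewriting system. So does every cocompact lattice in $\PGL_d(K)$, for every non-archimedean local field $K$.
\end{Main}

D.~Cartwright and M.~Shapiro found normal forms for groups acting simply transitively on the vertices of such a building by type-rotating automorphisms, and proved that these groups are biautomatic (\cite{CS}). G.~Noskov proved biautomaticity for free, cocompact, type-preserving actions (\cite{Noskov}). The second theorem therefore answers, for a family of lattices of higher rank, the question of F.~Otto whether automatic groups have finite complete rewriting systems (\cite{RTA}).

Neither the question of Groves and Smith nor that of Otto is settled here in general. Our proofs use homogeneity, and for even $d$ we obtain a system only for the product of the lattice with $\Z$.

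Let us indicate the method. A greedy path can avoid a given orbit for an arbitrarily long time. We therefore leave it, and at each step we move to a lowest point of the orbit which starts in the correct direction. The resulting normal form is modelled on the symmetric normal form of R.~Charney (\cite{Charney}), and it is again local. It need not be geodesic, and the construction does not bound the length of right sides by two, so the criteria of \cite{HO} and \cite{DG} are not available. Instead, we follow the ancestry of the vertices created in an infinite sequence of rewritings. Every new vertex is lower than its parent and, seen from below, lies in the same direction. These two facts force termination. For buildings, we show that an infinite sequence of rewritings would eventually lift to a weak Garside group.

The article is organized in the following way. Section \ref{SecPaths} translates rewriting into the language of paths, and Section \ref{SecLattices} collects the facts on Garside lattices that we need. The normal form is constructed in Section \ref{SecNormal}, and noetherianity is proved in Section \ref{SecNoeth}. In Section \ref{SecBuildings}, we pass to buildings and define a normal form for their lattices. Section \ref{SecBuildNoeth} completes the proof of the second theorem.

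\section{Rewriting Systems and Path Systems}\label{SecPaths}

A \textbf{rewriting system} consists of an alphabet $S$ and a set of rules $l\to r$ with $l,r\in S^*$. A rule may be applied to any occurrence of $l$ in a word. The system is \textbf{noetherian} if there is no infinite sequence of such applications. It is \textbf{complete} if, moreover, every element of the monoid it presents is represented by exactly one irreducible word. We will use the following result.

\begin{Theorem}[Groves, Smith \cite{GS}]\label{GrovesSmith}
If a subgroup of finite index in a group $G$ has a finite complete rewriting system, then so does $G$.
\end{Theorem}

\begin{Definition}
Let a group $G$ act freely and transitively on a set $O$. A \textbf{path system} assigns to all $p,q\in O$, in a $G$-equivariant way, a finite sequence $N(p,q)$ in $O$ from $p$ to $q$, with $N(p,p)=(p)$. These sequences are called \textbf{normal}. An \textbf{edge} is a normal sequence with two entries, and an \textbf{edge path} is a sequence in which any two consecutive entries form an edge.

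A \textbf{step} replaces three consecutive entries $(x,y,z)$ of an edge path, which do not form a normal sequence, by $N(x,z)$. A \textbf{run} is a sequence of successive steps.
\end{Definition}

\begin{Lemma}\label{PathLemma}
Suppose that a path system has the following properties.
\begin{enumerate}
\item[(P1)] Connected subsequences of normal sequences are normal.
\item[(P2)] There are finitely many orbits of edges.
\item[(P3)] An edge path is normal if all of its consecutive triples are normal.
\item[(P4)] There is no infinite run.
\end{enumerate}
Then $G$ has a finite complete rewriting system with left sides of length two.
\end{Lemma}

\begin{proof}
Fix $o\in O$, and let $S$ be the finite set of all $s\in G$ such that $(o,so)$ is an edge. A word $s_1\ldots s_r$ corresponds to the edge path $(o,s_1o,\ldots,s_1\cdots s_ro)$. By (P1), normal sequences are edge paths. Whenever $s,t\in S$ and $(o,so,sto)$ is not normal, we introduce the rule which rewrites the word $st$ to the word of $N(o,sto)$. These rules hold in $G$, and their applications are the steps. So the system is noetherian by (P4). By (P1) and (P3), the irreducible words are the words of the sequences $N(o,go)$, and there is exactly one of these for each $g\in G$.
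\end{proof}

We need some vocabulary for infinite runs. Since a point of $O$ can occur many times, we regard the entries of a path as individual \textbf{tokens}, and we denote a token and its position by the same letter. In a step on $(x,y,z)$, these three tokens \textbf{take part}. The middle token $y$ is removed, the outer tokens $x$ and $z$ stay, and the inner entries of $N(x,z)$ are newly created tokens. If $x$ and $z$ have the same position, one of them is removed as well. In an infinite run we can, and do, make this choice so that the two ends of the path stay. All other tokens are called \textbf{interior}.

A token is \textbf{permanent} if it is never removed. This is the case if it takes part in infinitely many steps. Given two permanent tokens and a moment at which both exist, the later steps whose middle token lies between them form a run, which we call a \textbf{subrun}. If an infinite run is cut at finitely many permanent tokens, one of the resulting subruns is infinite.

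\section{Garside Lattices: Basics}\label{SecLattices}

We describe weak Garside groups by their actions on lattices, following T.~Haettel and J.~Huang (\cite{HH}).

\begin{Definition}
A \textbf{Garside lattice} is a lattice $(L,\leq)$ with an automorphism $\delta$ and a \textbf{height} function $h\colon L\to\Z$ such that, for all $x,y\in L$:
\begin{enumerate}
\item[(G1)] $x<y$ implies $h(x)<h(y)$;
\item[(G2)] $x\leq\delta x$, and the interval $[x,\delta x]$ is finite;
\item[(G3)] $y\leq\delta^ix$ for some $i\geq0$.
\end{enumerate}
A \textbf{Garside action} is a free action on $L$ with finitely many orbits, by lattice automorphisms which commute with $\delta$ and preserve differences of heights.
\end{Definition}

\begin{example}\label{WeakGarside}
Every weak Garside group has a Garside action (cf.\ \cite{BessisCat}, \cite{HH}). Let $L$ be the set of morphisms of the groupoid with a fixed source, and put $x\leq y$ if $x^{-1}y$ lies in the Garside category. Let $\delta$ be right multiplication by $\Delta$, and let $h$ be the additive length function. The vertex group acts by left multiplication, with one orbit for each object of its component.
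\end{example}

Until the end of Section \ref{SecNoeth}, we fix a Garside action of a group $G$ and one orbit $O\subset L$. For $m\in L$ and $q\in O$ with $m\leq q$, the \textbf{cell} of $q$ at $m$ is
\[
C(m,q)=\{y\in O\mid y\wedge\delta m=q\wedge\delta m\}.
\]
Every $y\in C(m,q)$ satisfies $y\geq q\wedge\delta m\geq m$ and $C(m,y)=C(m,q)$. The next two lemmas restate standard properties of the greedy normal form (cf.\ \cite{DDGKM}). They rest on the identity
\begin{equation}\label{greedy}
y\wedge\delta^{i+1}m=y\wedge\delta(y\wedge\delta^im),
\end{equation}
which holds because $y\leq\delta y$.

\begin{Lemma}\label{Cells}
Let $m\in L$ and $q\in O$ with $m\leq q$.
\begin{enumerate}
\item If $y\in L$ and $y>m$, then $y\wedge\delta m>m$. In particular, $C(q,q)=\{q\}$.
\item Only finitely many $y\geq m$ have height below a given bound.
\item If $m\leq m'\leq q$, then $C(m',q)\subset C(m,q)$.
\item If $q'\in C(m,q)$ and $x\in L$ satisfies $x\wedge q\leq m$, then $x\wedge q'=x\wedge q$.
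\item Let $p\in O$ with $p\neq q$ and $p\wedge q=m$. For $p'\in C(m,p)$ and $q'\in C(m,q)$, we have $p'\wedge q'=m$ and $p'\neq q'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $y\wedge\delta m=m$, then \eqref{greedy} gives $y\wedge\delta^im=m$ for all $i\geq 0$, so $y=m$ by (G3).

(2) By (1), every $y>m$ lies above one of the finitely many elements of $[m,\delta m]$ other than $m$. Now use induction on the difference between the bound and $h(m)$.

(3) This follows from $\delta m\leq\delta m'$.

(4) Put $u=x\wedge q$. By (3), we have $q'\in C(u,q)$. Hence $x\wedge q'\geq u$ and $x\wedge q'\wedge\delta u=x\wedge q\wedge\delta u=u$, and (1) applies.

(5) Two applications of (4) give $p'\wedge q'=m$. If $p'=q'$, both are equal to $m$. Then $p\wedge\delta m=m=q\wedge\delta m$, and (1) gives $p=q$.
\end{proof}

For fixed $m\leq q$ and $i\geq0$, we write
\begin{equation}\label{Ci}
u_i=q\wedge\delta^im,\qquad C_i=C_i(m,q)=C(u_i,q).
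\end{equation}
Then $u_{i+1}=q\wedge\delta u_i$, so all elements of $C_i$ lie above $u_{i+1}$. Moreover, $C_0\supset C_1\supset\ldots$, and $C_i=\{q\}$ for large $i$.

\begin{Lemma}\label{DeepCells}
We have $C_i=\{y\in O\mid y\wedge\delta^{i+1}m=q\wedge\delta^{i+1}m\}$. In particular, replacing $q$ by an element of $C_i$ changes neither $u_0,\ldots,u_{i+1}$ nor $C_0,\ldots,C_i$.
\end{Lemma}

\begin{proof}
The right side is contained in $C_i$ because $\delta u_i\leq\delta^{i+1}m$. Conversely, an element $y\in C_i$ lies in $C_l$ for all $l\leq i$. Starting from $y\wedge m=u_0$, we obtain $y\wedge\delta^{l+1}m=y\wedge\delta u_l=u_{l+1}$ for these $l$ by \eqref{greedy} and induction.
\end{proof}

\section{Normal Forms on an Orbit}\label{SecNormal}

In this section, we construct a path system on $O$ and verify (P1), (P2) and (P3).

We call $y\in O$ \textbf{$m$-minimal} if $m\leq y$ and $y$ has least height in $C(m,y)$. By Lemma \ref{Cells}(3), such a point is also $m'$-minimal whenever $m\leq m'\leq y$. For every $u\in L$ and every cell $C$ at $u$, we choose an element $\rho(u,C)\in C$ of least height. As $G$ acts freely on $L$, this can be done equivariantly.

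\begin{Definition}\label{DefSigma}
Let $m\leq q$ with $q\in O$. If $q$ is $m$-minimal, put $\sigma(m,q)=q$. Otherwise, let $j$ be the largest number such that $C_j$ has the same least height as $C_0$, in the notation of \eqref{Ci}. We call $j$ the \textbf{index} of $(m,q)$ and put $\sigma(m,q)=\rho(u_j,C_j)$.
\end{Definition}

Thus $\sigma(m,q)$ is a lowest point of $C(m,q)$ whose greedy normal form agrees with that of $q$ for as long as possible.

\begin{Lemma}\label{Sigma}
The point $s=\sigma(m,q)$ is an $m$-minimal element of $C(m,q)$. Moreover:
\begin{enumerate}
\item If $s\neq q$, then $h(s)<h(q)$ and $s\wedge q>m$.
\item Let $s\neq q$, and let $j$ be the index. If $z\in C_i$ with $i\leq j$, then $\sigma(m,z)\in C_i$. If $z\in C_{j+1}$, then $z$ is not $m$-minimal and $\sigma(m,z)=s$.
\item If $z\in C(s\wedge q,q)$, then $\sigma(m,z)=s$ and $s\wedge z=s\wedge q$.
\end{enumerate}
\end{Lemma}

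\begin{proof}
If $s\neq q$, then $q$ is not $m$-minimal, so $h(s)<h(q)$ and $q>m$. Since $s\in C_j$, we have $s\wedge q\geq u_{j+1}\geq u_1>m$. This proves (1).

For (2), we use Lemma \ref{DeepCells}. A point $z\in C_i$ with $i\leq j$ is either $m$-minimal, or $(m,z)$ has index at least $i$. In both cases $\sigma(m,z)\in C_i$. The cell $C_{j+1}$ contains no $m$-minimal point. For $z\in C_{j+1}$, the pair $(m,z)$ has the same index $j$, the same $u_j$ and the same $C_j$ as $(m,q)$.

In (3), the case $s=q$ is trivial because then $z=q$. Otherwise $s\wedge q\geq u_{j+1}$, so $z\in C_{j+1}$ and (2) applies. The last equation is Lemma \ref{Cells}(4).
\end{proof}

\begin{Definition}
Let $m\leq q$ with $q\in O$. Put $m_0=m$, and define
\[
s_i=\sigma(m_{i-1},q),\qquad m_i=s_i\wedge q
\]
for $i=1,2,\ldots$ until $s_r=q$. The process stops since $m_0<m_1<\ldots\leq q$ by Lemma \ref{Sigma}(1). We call $R(m,q)=(s_1,\ldots,s_r)$ the \textbf{ray} from $m$ to $q$.

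For distinct $p,q\in O$, let $N(p,q)$ be the reverse of $R(p\wedge q,p)$ followed by $R(p\wedge q,q)$.
\end{Definition}

This defines a path system, and $N(q,p)$ is the reverse of $N(p,q)$. Note that $p\wedge q$ need not lie in $O$, and that the entries of $R(m,q)$ need not lie below $q$. From Lemmas \ref{Cells}(3) and \ref{Sigma}, we obtain
\begin{equation}\label{RayFacts}
s_j\in C(m_i,q)\ \text{ for } 0\leq i<j\leq r,\qquad h(s_j)<h(q)\ \text{ for } j<r.
\end{equation}

\begin{Lemma}\label{P12}
The path system satisfies \textup{(P1)} and \textup{(P2)}.
\end{Lemma}

\begin{proof}
Consider a ray as above, and let $1\leq l<j\leq r$. Then $s_l\neq s_j$, since either $m_l<m_j$ or $s_j=q$. By \eqref{RayFacts} and Lemma \ref{Sigma}(3), we have $\sigma(m_{l-1},s_j)=s_l$ and $s_l\wedge s_j=m_l$. Also $\sigma(m_{j-1},s_j)=s_j$ by minimality. Hence
\[
R(m_i,s_j)=(s_{i+1},\ldots,s_j)\quad\text{for }0\leq i<j\leq r.
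\]
For $i\geq1$, the point $s_i$ is $m_i$-minimal, so $R(m_i,s_i)=(s_i)$ and $N(s_i,s_j)=(s_i,\ldots,s_j)$. This proves (P1) for subsequences of $N(p,q)$ which lie in one of the two rays. If the ends of the subsequence lie in different rays, then they are distinct and have meet $p\wedge q$ by Lemma \ref{Cells}(5). In this case, we apply the displayed formula with $i=0$ to both rays.

The edges are the pairs $(x,y)$ of distinct points which are both $(x\wedge y)$-minimal. There are finitely many cells at a given $m$ by (G2), and hence finitely many $m$-minimal points by Lemma \ref{Cells}(2). Since $L$ has finitely many orbits, (P2) follows.
\end{proof}

\begin{Lemma}\label{P3}
The path system satisfies \textup{(P3)}.
\end{Lemma}

\begin{proof}
Call a normal triple $(x,y,z)$ \emph{ascending} if $y$ lies on the ray to $z$, and \emph{descending} if it lies on the ray to $x$. For an ascending triple, we have $h(y)<h(z)$, and Lemma \ref{Cells}(5) gives $x\wedge y=x\wedge z$, so that $y=\sigma(x\wedge y,z)$. Descending triples behave symmetrically.

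Let $(x_0,\ldots,x_r)$, $r\geq 2$, be an edge path whose consecutive triples are normal. Comparing heights, we see that an ascending triple is never followed by a descending one. So there is an $a$ with $0\leq a<r$ such that the triple centred at $x_i$ is descending for $i\leq a$ and ascending for $i>a$. Put $m_i=x_i\wedge x_{i+1}$. We claim that $m_i\leq x_r$ and
\[
R(m_i,x_r)=(x_{i+1},\ldots,x_r)\quad\text{for }a\leq i<r.
\]
For $i=r-1$, this holds because $(x_{r-1},x_r)$ is an edge. Suppose that it holds for some $i>a$. Then $x_r\in C(x_i\wedge x_{i+1},x_{i+1})$, and $x_i=\sigma(m_{i-1},x_{i+1})$. Lemma \ref{Sigma}(3) yields $\sigma(m_{i-1},x_r)=x_i$ and $x_i\wedge x_r=m_i$. As $h(x_i)<h(x_r)$, the claim follows for $i-1$.

By symmetry, $R(m_a,x_0)=(x_a,\ldots,x_0)$. Lemma \ref{Cells}(5), applied to $x_a$ and $x_{a+1}$, shows that $x_0\neq x_r$ and $x_0\wedge x_r=m_a$. So the path is $N(x_0,x_r)$.
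\end{proof}

\section{Noetherianity for Weak Garside Groups}\label{SecNoeth}

Our goal is now to prove (P4). A token created in a step on $(x,y,z)$ lies on $R(x\wedge z,x)$ or on $R(x\wedge z,z)$. We call $x$ or $z$, respectively, its \textbf{parent}. By \eqref{RayFacts}, a token $w$ with parent $v$ satisfies
\begin{equation}\label{Inherit}
h(w)<h(v)\qquad\text{and}\qquad w\in C(u,v)\ \text{ for all }u\leq x\wedge z.
\end{equation}
The \textbf{floor} of a path is the meet of its entries, and its \textbf{top} is the largest height of an entry. By \eqref{Inherit}, the floor does not decrease and the top does not increase during a run. In particular, heights are bounded below. K\H{o}nig's lemma therefore shows that a token has finitely many descendants, provided that it and each of its descendants have finitely many children.

Suppose that there is an infinite run. We call an infinite run \textbf{minimal} if its initial path has floor $m$ and top $T$ with $T-h(m)$ as small as possible. Every infinite subrun of a minimal run is minimal, and all of its paths have floor $m$ and top $T$. The following two lemmas contradict each other.

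\begin{Lemma}\label{NoPermanent}
If there is an infinite run, then there is a minimal one without permanent interior tokens.
\end{Lemma}

\begin{proof}
Start with a minimal run. No token of height $T$ is ever created. So we may wait until all remaining tokens of height $T$ are permanent, cut at these, and assume that all interior tokens have height less than $T$.

Suppose that there is a permanent interior token. After cutting there, we may assume by symmetry that the right end $q$ is the only token of height $T$. By minimality, every subrun which does not end in $q$ is then finite. If there is a rightmost permanent token other than $q$, then the subrun from this token to $q$ is as required.

We show that the remaining case is impossible. In this case, every permanent token $a\neq q$ has a permanent token $b\neq q$ to its right. The subrun from the left end to $b$ is finite, so $a$ has finitely many children. Tokens which are not permanent have finitely many children as well. Hence every token other than $q$ has finitely many descendants, and all but finitely many tokens of the run descend from $q$. Choose a permanent token $a\neq q$ to the right of all permanent tokens other than $q$ which do not descend from $q$. The subrun from $a$ to $q$ is infinite, and by \eqref{Inherit} its tokens eventually all lie in $C(m,q)$. Its floor is then at least $q\wedge\delta m$. Since $h(q)>h(a)\geq h(m)$, this element is larger than $m$ by Lemma \ref{Cells}(1), contrary to minimality.
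\end{proof}

\begin{Lemma}\label{Permanent}
Every minimal infinite run has a permanent interior token.
\end{Lemma}

\begin{proof}
Assume the contrary. Let $p$ and $q$ be the ends and $m$ the floor. Every interior token has finitely many descendants, and all of them are eventually removed. Applying this to the interior tokens present at a given time, we obtain:
\begin{itemize}
\item[($*$)] For every time $t$, there is a later time after which every interior token descends from $p$ or $q$ through a chain of tokens created after $t$.
\end{itemize}

Call $p$ and its descendants \emph{left} tokens, and $q$ and its descendants \emph{right} tokens. In each step, the children of $x$ are placed next to $x$, and those of $z$ next to $z$. So from some time on, the path consists of left tokens followed by right tokens, and we only consider such times. By \eqref{Inherit}, the left tokens lie in $C(m,p)$ and the right tokens in $C(m,q)$. The floor $m$ is therefore at least $p\wedge q\wedge\delta m$, and Lemma \ref{Cells}(1) gives $p\wedge q=m$. We have $p\neq q$, since otherwise all tokens would have position $m$. By Lemma \ref{Cells}(5), a left and a right token always have distinct positions and meet $m$.

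Let $\ell$ be the last left token and $r$ the first right token at some time. They form an edge, so both are $m$-minimal. An $m$-minimal token never has children, because $x\wedge z\geq m$ in every step. It follows that the right part of the path changes only by steps of two kinds:
\begin{enumerate}
\item[(a)] steps on three right tokens;
\item[(b)] steps on $(\ell,r,z)$, which replace $(r,z)$ by $R(m,z)$.
\end{enumerate}
By symmetry, we may assume that there are infinitely many such steps. Then $q$ has children, so it is not $m$-minimal. Let $j$ be the index of $(m,q)$, put $s=\sigma(m,q)$, and use the notation \eqref{Ci}.

We call a token \emph{leading} if it is created in a step of kind (b) as the first entry $\sigma(m,z)$ of the ray. A leading token has no children, and it remains the first right token as long as it exists.

\medskip
\noindent\textbf{Claim.} Let $0\leq i\leq j$. Eventually all right tokens lie in $C_i$, and all right tokens which are not leading lie in $C_{i+1}$.
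\medskip

The first assertion holds for $i=0$. Suppose that it holds for $i$ from time $t$ on. From then on, all right tokens lie above $u_{i+1}$. Let $w$ be a right token created after $t$ which is not leading, and let $v$ be its parent. If the step is of kind (a), then $x\wedge z\geq u_{i+1}$, and \eqref{Inherit} gives $w\in C(u_{i+1},v)$. If it is of kind (b), then $v=z$, and \eqref{RayFacts} gives $w\in C(\sigma(m,z)\wedge z,z)$. Since $\sigma(m,z)$ and $z$ are right tokens, we again have $w\in C(u_{i+1},v)$. No leading token is a parent, so ($*$) yields the second assertion for $i$.

Now let $i<j$. In a step of kind (b), the token $z$ is not leading. So every sufficiently late leading token is $\sigma(m,z)$ for some $z\in C_{i+1}$, and it lies in $C_{i+1}$ by Lemma \ref{Sigma}(2). The earlier leading tokens are eventually removed. This gives the first assertion for $i+1$, and the claim follows by induction.

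\medskip
By the claim and Lemma \ref{Sigma}(2), from some time on every right token $z$ other than the first one satisfies $\sigma(m,z)=s$ and is not $m$-minimal. The first right token is $m$-minimal. Hence it is interior, it shares its position with no other token, and it can only be removed by a step of kind (b). This must happen, and afterwards the first right token has position $s$. That token must in turn be removed by a step on a triple $(\ell,s,z)$. But $\sigma(m,z)=s$, and $z$ is $(s\wedge z)$-minimal because $(s,z)$ is an edge. So $R(m,z)=(s,z)$, and the triple $(\ell,s,z)$ is normal. No step applies to it, which is a contradiction.
\end{proof}

\begin{Theorem}\label{MainGarside}
The path system of Section \ref{SecNormal} satisfies \textup{(P1)--(P4)}. Hence every group with a Garside action, and in particular every weak Garside group, has a finite complete rewriting system with left sides of length two.
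\end{Theorem}

\begin{proof}
Lemmas \ref{NoPermanent} and \ref{Permanent} give (P4). Now combine Lemmas \ref{P12}, \ref{P3} and \ref{PathLemma} with Example \ref{WeakGarside}.
\end{proof}

\begin{Cor}
Every group which is commensurable with a weak Garside group has a finite complete rewriting system.
\end{Cor}

\begin{proof}
The restriction of a Garside action to a subgroup of finite index is a Garside action. Apply Theorems \ref{MainGarside} and \ref{GrovesSmith}.
\end{proof}

\begin{remark}
Since the left sides have length two, Brown's theorem (\cite{Brown}) yields a complex which computes the homology of $G$ and has as its basis the tuples of generators in which all adjacent pairs are reducible. This is the same description as the one obtained for factorable monoids in \cite{HO}.
\end{remark}

\section{Normal Forms for Lattices in Buildings}\label{SecBuildings}

Let $X$ be a locally finite building of type $\widetilde A_{d-1}$, where $d\geq2$. The types $\tau(v)\in\Z/d$ of its vertices can be chosen so that the vertex set of every apartment is identified with $\Z^d/\Z(1,\ldots,1)$, with $\tau$ given by the sum of the coordinates. Put
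\[
L=\{(v,t)\mid v\text{ a vertex of }X,\ t\in\Z,\ t\equiv\tau(v)\bmod d\},
\]
and define $h(v,t)=t$ and $\delta(v,t)=(v,t+d)$. The part of $L$ over an apartment is a copy of $\Z^d$, in which $h$ is the sum of the coordinates and $\delta$ adds $(1,\ldots,1)$. Any two elements of $L$ lie in such a copy.

\begin{Theorem}[Hirai \cite{Hirai}, Section 3.2]
The relations $(v,t)<(w,t+1)$, for adjacent vertices $v$ and $w$, generate a lattice order on $L$. The copies of $\Z^d$ above, with the coordinatewise order, are sublattices.
\end{Theorem}

For the Bruhat--Tits building of $\PGL_d(K)$, the elements of $L$ are the finitely generated submodules of full rank in $K^d$ over the valuation ring, ordered by inclusion.

It follows that $(L,\delta,h)$ is a Garside lattice. Let $\Gamma$ act on $X$ by type-preserving automorphisms, freely and with finitely many orbits on the vertices. Then $G=\Gamma\times\langle\delta\rangle$ has a Garside action on $L$. We fix a $G$-orbit $O$. The group $\Gamma$ acts freely and transitively on $\bar O=O/\langle\delta\rangle$, and we write $\bar x$ for the image of $x\in O$.

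\emph{From now on, $d=2k+1$ with $k\geq1$.} To carry our normal form over to $\bar O$, we need a preferred way of lifting a pair of points. For $x\leq y$ in $L$, put
\[
\rk(x,y)=h(y\wedge\delta x)-h(x)=h(y)-h(x\vee\delta^{-1}y).
\]
Both expressions count the positive coordinates of $y-x$ in a copy of $\Z^d$. The first one increases with $y$, and the second one decreases with $x$. Hence
\begin{equation}\label{Rank}
x\leq x'\leq y'\leq y\quad\text{implies}\quad\rk(x',y')\leq\rk(x,y).
\end{equation}

\begin{Definition}
We say that $y$ is \textbf{light over} $x$ if $x\leq y$ and $\rk(x,y)\leq k$. A pair $(x,y)$ is \textbf{balanced} if both $x$ and $y$ are light over $x\wedge y$.
\end{Definition}

Whether $y$ is light over $x$ depends only on $x$ and $y\wedge\delta x$. A pair $(x,y)$ is balanced if and only if the median of the $2k+1$ coordinates of $y-x$ is zero. So for all $x,y\in L$ there is exactly one integer $j$ such that $(x,\delta^jy)$ is balanced.

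There are finitely many orbits of pairs consisting of an element $u\in L$ and a cell at $u$. Hence there is a number $c\geq 0$ such that every cell $C(u,q)$ contains a point of height at most $h(u)+c$. We fix an integer $n>c$. By Lemma \ref{Cells}(2), the triple $(L,\delta^n,h)$ is again a Garside lattice. \emph{In the rest of the article, the rays $R$ and the normal sequences $N$ in $O$ are those of $(L,\delta^n,h)$.} Rank and lightness still refer to $\delta$.

\begin{Lemma}\label{LongSteps}
Let $q\in O$ be light over $m$, and let $R(m,q)=(s_1,\ldots,s_r)$. Then, for $1\leq i\leq r$,
\[
s_i\wedge\delta^{ni}m=q\wedge\delta^{ni}m\qquad\text{and}\qquad h(s_i)<h(m)+dni.
\]
In particular, $s_i$ is light over $m$.
\end{Lemma}

\begin{proof}
We have $m_i\geq q\wedge\delta^nm_{i-1}$, and so $m_{i-1}\geq q\wedge\delta^{n(i-1)}m$ by induction. The first formula now follows from Lemmas \ref{Cells}(3) and \ref{DeepCells}, applied to $\delta^n$.

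By Lemma \ref{DeepCells} for $\delta$, the $\delta^n$-cell of $q$ at $m_{i-1}$ is the $\delta$-cell of $q$ at $v=q\wedge\delta^{n-1}m_{i-1}$. Thus $h(s_i)\leq h(v)+c$. The element $v$ is obtained from $m_{i-1}$ by applying $u\mapsto q\wedge\delta u$ exactly $n-1$ times. By \eqref{Rank}, each application raises the height by $\rk(u,q)\leq k$. Therefore
\[
h(s_i)\leq h(m_{i-1})+k(n-1)+c<h(m_{i-1})+dn.
\]
Since $m_i\leq s_i$, the second formula follows by induction.
\end{proof}

For $\bar p,\bar q\in\bar O$, choose a balanced pair of lifts $(p,q)$, and let $\bar N(\bar p,\bar q)$ be the image of $N(p,q)$. As $N$ is $\delta$-equivariant, this is a well-defined path system for $\Gamma$. Its edges are the images of the balanced edges in $O$.

\begin{Prop}\label{BarP123}
The path system $\bar N$ satisfies \textup{(P1)}, \textup{(P2)} and \textup{(P3)}.
\end{Prop}

\begin{proof}
If $(p,q)$ is balanced, all entries of $N(p,q)$ are light over $p\wedge q$ by Lemma \ref{LongSteps}. By \eqref{Rank}, any two of them form a balanced pair. So (P1) is inherited from $N$, and so is (P2).

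Consider an edge path in $\bar O$ of length at least two whose consecutive triples are normal. It lifts to a path $(x_0,\ldots,x_r)$ of balanced edges, uniquely up to a power of $\delta$. By this uniqueness, applied to triples, the consecutive triples of the lift are normal. So the lift is $N(x_0,x_r)$ by Lemma \ref{P3}. Put $m=x_0\wedge x_r$. The first entries of the two rays form a balanced edge with meet $m$, so they are light over $m$. They lie in the same cells at $m$ as $x_0$ and $x_r$, respectively. Hence $(x_0,x_r)$ is balanced, and the given path is normal.
\end{proof}

\section{Noetherianity for Lattices in Buildings}\label{SecBuildNoeth}

A run in $\bar O$ need not lift to a run in $O$, because the ends of two consecutive balanced edges need not form a balanced pair. We will see that this difficulty disappears in a suitable part of any infinite run.

For $m\in L$ and $\bar x\in\bar O$, let $x^m$ be the least lift of $\bar x$ which lies above $m$, and put
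\[
f_m(\bar x)=h(x^m)-h(m)\geq0.
\]
This is the asymmetric distance introduced for Artin groups by M.~Bestvina (\cite{Bestvina}), and the first part of the next lemma is an analogue of his convexity property. We call $\bar x$ \textbf{$m$-good} if $x^m$ is light over $m$, and \textbf{$m$-bad} otherwise. Since $k<d$, a lift of $\bar x$ which is light over $m$ is necessarily equal to $x^m$.

\begin{Lemma}\label{Convex}
Let $m\in L$ and $\bar x,\bar z\in\bar O$.
\begin{enumerate}
\item Every inner entry $\bar w$ of $\bar N(\bar x,\bar z)$ satisfies $f_m(\bar w)<\max\{f_m(\bar x),f_m(\bar z)\}$.
\item If $\bar z$ is $m$-good, then every inner entry $\bar w$ is $m$-good or satisfies $f_m(\bar w)<f_m(\bar x)$.
\item If $\bar x$ and $\bar z$ are $m$-good, then $(x^m,z^m)$ is balanced, and all entries of $N(x^m,z^m)$ are light over $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $x=x^m$ and $z=z^m$, and let $(x,\delta^jz)$ be balanced. If $\bar z$ is $m$-good, then $z-x$ has at most $k$ positive coordinates by \eqref{Rank}, so $j\geq0$. As (1) is symmetric in $\bar x$ and $\bar z$, we may assume $j\geq0$ in the proof of both (1) and (2).

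Put $b=x\wedge\delta^jz$, so that $m\leq b\leq x$. Let $w$ be an inner entry of $N(x,\delta^jz)$. If $w$ lies on $R(b,x)$, then $w\geq m$ and $h(w)<h(x)$, and thus $f_m(\bar w)<f_m(\bar x)$. Otherwise $w$ is the $i$-th entry of $R(b,\delta^jz)$ for some $i$, and Lemma \ref{LongSteps} gives
\[
w\wedge\delta^{ni}b=\delta^jz\wedge\delta^{ni}b,\qquad h(w)<h(b)+dni.
\]
If $ni\leq j$, this shows that $\delta^{-ni}w\geq m$ and $h(\delta^{-ni}w)<h(b)\leq h(x)$. So again $f_m(\bar w)<f_m(\bar x)$. If $ni>j$, then $\delta^{j+1}m\leq\delta^{ni}b$, and $w'=\delta^{-j}w$ satisfies
\[
w'\wedge\delta m=z\wedge\delta m.
\]
In particular $w'\geq m$, and $\bar w$ is $m$-good if $\bar z$ is. Moreover, $h(w')<h(z)$ by \eqref{RayFacts}, so $f_m(\bar w)<f_m(\bar z)$. This proves (1) and (2).

In (3), the pair $(x,z)$ is balanced by \eqref{Rank}. Every entry of $N(x,z)$ lies in the cell of $x$ or of $z$ at $m$, so it is light over $m$.
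\end{proof}

\begin{Prop}\label{BarP4}
The path system $\bar N$ satisfies \textup{(P4)}.
\end{Prop}

\begin{proof}
Suppose that there is an infinite run in $\bar O$. We first find one in which every interior token takes part in only finitely many steps. Fix any $e\in L$, and choose an infinite run for which the maximum $T$ of $f_e$ on the initial path is as small as possible. By Lemma \ref{Convex}(1), all created tokens have value less than $T$. After passing to a subrun, we may assume that all interior tokens have value less than $T$. Suppose that an interior token $a$ takes part in infinitely many steps. Then $a$ is permanent, and by symmetry we may assume that it takes part in infinitely many steps of the subrun from $a$ to the right end. If this subrun had a permanent interior token $b$, the subrun from $a$ to $b$ would be infinite, contrary to the choice of $T$. So this subrun has the required property.

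Let $\bar p$ and $\bar q$ be the ends of a run with this property. Choose balanced lifts $(p,q)$ and put $m=p\wedge q$. Both ends are $m$-good, so all $m$-bad tokens are interior. By Lemma \ref{Convex}, a step which creates an $m$-bad token has an $m$-bad outer token with a larger value of $f_m$. Indeed, at least one outer token is $m$-bad by (3); we use (2) if exactly one is, and (1) if both are. We regard such an outer token as the parent. Every $m$-bad token has finitely many children, and $f_m$ takes non-negative integer values. By K\H{o}nig's lemma, the whole run contains only finitely many $m$-bad tokens.

Hence, from some time on, no $m$-bad token is created or takes part in a step. The remaining ones divide the path into finitely many stretches of $m$-good tokens, and one of these stretches undergoes infinitely many steps. We lift it by $\bar x\mapsto x^m$. By Lemma \ref{Convex}(3), the lift of $\bar N(\bar x,\bar z)$ is $N(x^m,z^m)$ for all $m$-good $\bar x$ and $\bar z$. So edges lift to edges and steps lift to steps. We obtain an infinite run in $O$, which contradicts Theorem \ref{MainGarside}.
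\end{proof}

\begin{Theorem}\label{MainBuilding}
Let $d\geq3$ be odd, and let a group $\Gamma$ act on a locally finite building of type $\widetilde A_{d-1}$, freely and with finitely many orbits on the vertices. Then $\Gamma$ has a finite complete rewriting system. If the action preserves types, the left sides can be taken to have length two.
\end{Theorem}

\begin{proof}
For type-preserving actions, combine Propositions \ref{BarP123} and \ref{BarP4} with Lemma \ref{PathLemma}. In general, the type-preserving elements form a subgroup of finite index, and Theorem \ref{GrovesSmith} applies.
\end{proof}

\begin{Cor}\label{Lattices}
Let $K$ be a non-archimedean local field, let $d\geq 2$ be any integer, and let $\Gamma$ be a cocompact lattice in $\PGL_d(K)$. Then $\Gamma\times\Z$ has a finite complete rewriting system. If $d$ is odd, then so does $\Gamma$.
\end{Cor}

\begin{proof}
The group $\Gamma$ acts on the vertices of the Bruhat--Tits building with finite stabilizers and finitely many orbits. It is finitely generated and linear, hence residually finite by Malcev's theorem. Since there are finitely many conjugacy classes of vertex stabilizers, some normal subgroup $\Gamma_0$ of finite index acts freely on the vertices and preserves types. Theorem \ref{MainGarside} applies to $\Gamma_0\times\langle\delta\rangle$, and for odd $d$ Theorem \ref{MainBuilding} applies to $\Gamma_0$. We conclude by Theorem \ref{GrovesSmith}.
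\end{proof}

\begin{remark}
The parity of $d$ enters through two properties of lightness: every pair of points of $\bar O$ has a balanced lift which is unique up to $\delta$, and any two elements which are light over the same $m$ form a balanced pair. For even $d$, no bound on the rank gives both.
\end{remark}

\end{document}
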